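\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\DD}{\mathbf D}
\newcommand{\LL}{\mathbf L}
\newcommand{\EE}{\mathbf E}
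\newcommand{\CC}{\mathbf C}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}

\title{The Regularity of Multiple Tor\\ and Convexity of Syzygy Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S=K[x_1,\dots,x_n]$, and let $t_p(A)$ be the largest degree of a minimal $p$-th syzygy of a graded $S$-module $A$. Eisenbud, Huneke and Ulrich bounded the local cohomology of $\Tor_k(A,B)$ by a single sum $t_p(A)+t_q(B)$. We extend their theorem to any number of modules, with further terms coming from annihilators. The indices must satisfy a system of codimension inequalities, and we show that these inequalities are necessary. We also determine exactly when their convexity inequality $t_n(S/I)\le t_p(S/I)+t_{n-p}(S/I)$, and its analogue for any partition, holds for all ideals of a given codimension. For example, the inequality, which they proved in dimension at most $1$, is true in dimension at most $3$ and false in dimension $4$. Just outside the range of validity we find the exact order of growth of $t_n$.
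\end{abstract}

\section{Introduction}

Let $S=K[x_1,\dots,x_n]$, where $K$ is any field, and let $\mm=(x_1,\dots,x_n)$. For a finitely generated graded $S$-module $A$ we write $t_p(A)$ for the top degree of $\Tor_p(A,K)$. The regularity of an Artinian graded module is its top degree. Eisenbud, Huneke and Ulrich [2006, Theorem 2.1] proved that if $\dim\Tor_1(A,B)\le1$, then
\begin{equation}\label{ehu}
\reg H^j_\mm(\Tor_k(A,B))\le t_p(A)+t_q(B)-n
\end{equation}
whenever $p+q=n-j+k$, $p\le\codim A$ and $q\le\codim B$. The force of this result is that one may choose the pair $(p,q)$. It implies the weak convexity inequality
\begin{equation}\label{wc}
t_n(S/I)\le t_p(S/I)+t_{n-p}(S/I)\qquad(0\le p\le n)
\end{equation}
when $\dim S/I\le1$. In this paper we extend \eqref{ehu} to any number of modules and \eqref{wc} to any dimension and any number of summands, and we determine the range in which the extensions hold.

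Let $\Tor_k(A_1,\dots,A_r)$ denote the $k$-th homology of the tensor product of free resolutions of the $A_i$. Our main result is proved in Section 2. Here is a special case.

\begin{theorem}\label{main}
Let $A_1,\dots,A_r$ be finitely generated graded $S$-modules such that $\dim\Tor_1(A_1,\dots,A_r)\le1$. Let $p_1,\dots,p_r$ be nonnegative integers with sum $n-j+k$, and suppose that
\[
\sum_{i\in U}p_i\le\codim\bigotimes_{i\in U}A_i
\qquad\text{for every nonempty }U\subsetneq\{1,\dots,r\}.
\]
Then
\[
\reg H^j_\mm(\Tor_k(A_1,\dots,A_r))\le t_{p_1}(A_1)+\dots+t_{p_r}(A_r)-n .
\]
\end{theorem}

For $r=2$ this is \eqref{ehu}. For $r\ge3$ the closest earlier work is that of Chardin [2007], whose estimates give the \emph{maximum} of the right hand side over all $(p_i)$ with the given sum. The difference can be arbitrarily large. For instance, Theorem \ref{main} shows that a tensor product of $n$ linearly presented modules of finite length is annihilated by $\mm$, although a tensor product of $n-1$ such modules can have arbitrarily large regularity. This and other consequences, including a refinement of \eqref{ehu} for two cyclic modules, appear in Section 3.

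In Section 4 we show that the conditions on the subsets $U$ are the right ones. The empty subset of $\PP^{n-1}$ is given codimension $n$.

\begin{theorem}\label{range}
Let $X_1,\dots,X_r\subset\PP^{n-1}$ be closed subsets with no common point. Let $k\ge0$, and let $0\le p_i<n$ be integers with sum $n+k$. The inequality
\[
\reg\Tor_k(A_1,\dots,A_r)\le t_{p_1}(A_1)+\dots+t_{p_r}(A_r)-n
\]
holds for all finitely generated graded modules with $\Supp\widetilde{A_i}\subset X_i$ if and only if
\[
\sum_{i\in U}p_i\le\codim\bigcap_{i\in U}X_i
\qquad\text{for every nonempty }U\subsetneq\{1,\dots,r\}.
\]
If one of these conditions fails, then the regularity is unbounded on a family of such modules, generated in degree $0$, for which the integers $t_{p_i}(A_i)$ are constant.
\end{theorem}

Section 5 concerns convexity. To our knowledge it was not known whether \eqref{wc} holds in every dimension. For arbitrary ideals, McCullough [2012] bounded $t_n$ by the largest of the sums $t_p+t_{n-p}$ with $0<p<n$. Herzog and Srinivasan [2015] proved $t_N\le t_{N-1}+t_1$, where $N=\pd S/I$. McCullough [2018] gave a linear bound for the regularity in terms of the first $N-\codim I$ steps of the resolution. We prove the following.

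\begin{theorem}\label{convex}
Let $1\le c\le N\le n$, and let $N=p_1+\dots+p_r$ with $p_1\ge\dots\ge p_r\ge1$. The inequality
\[
t_N(S/I)\le t_{p_1}(S/I)+\dots+t_{p_r}(S/I)
\]
holds for all homogeneous ideals $I$ with $\codim I=c$ and $\pd S/I=N$ if and only if
\[
N-p_1\le\max\{c,2\}.
\]
\end{theorem}

In particular \eqref{wc} holds for every $p$ if $n\le5$, if $\dim S/I\le\codim I+1$, or if $\dim S/I\le3$. On the other hand, Example \ref{six} is an ideal of dimension $4$ in six variables with $t_3\le73$ and $t_6=147$.

In Section 6 we measure the failure at the first excluded value, $N-p_1=c+1$.

\begin{theorem}\label{order}
Let $p\ge1$, $c\ge2$ and $N=p+c+1\le n$. Let $M(d)$ be the supremum of $t_N(S/I)$ over the homogeneous ideals with $\codim I=c$, $\pd S/I=N$ and $t_i(S/I)\le d$ for $i\le p$. There are positive constants $C_1,C_2$, depending only on $N$, such that for all large $d$
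\[
C_1\,d^{(N-2)/p}\le M(d)\le C_2\,d^{(N-2)/p}.
\]
\end{theorem}

Two questions are left open. We do not find the order of growth when $N-p>c+1$. And for $r\ge3$ we do not know whether the least of the bounds in Theorem \ref{main} is the best one that can be given in terms of all the numbers $t_p(A_i)$ together. The hypothesis on $\Tor_1$ in that theorem cannot be dropped, by an example of Caviglia (see Eisenbud, Huneke and Ulrich [2006, Example 4.4]).

\section{Degrees of syzygies of several modules}

Modules denoted $A$ or $A_i$ are nonzero, graded and finitely generated, and unadorned tensor products of modules are over $S$. We set $\reg0=-\infty$. For a complex $\FF$ we write $\HH^i_\mm(\FF)$ for its local hypercohomology.

Throughout this section we fix integers $1\le s\le r$ and modules $A_1,\dots,A_r$, of which those with $i>s$ have the form $A_i=S/J_i$. We also fix integers $p_1,\dots,p_r\ge0$, and set
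\[
N=\sum_{i=1}^rp_i,\qquad \tau=\sum_{i=1}^rt_{p_i}(A_i),\qquad
p(U)=\sum_{i\in U}p_i,\qquad c(U)=\codim\bigotimes_{i\in U}A_i
\]
for $U\subset\{1,\dots,r\}$, with $c(\emptyset)=0$. The basic hypothesis is
\[
(*)\qquad p(U)\le c(U)\quad\text{for every $U$ that does not contain }\{1,\dots,s\}.
\]

\begin{theorem}\label{general}
Assume $(*)$, and let $j,k\ge0$ satisfy $N=n-j+k$. Then
\[
\reg H^j_\mm(\Tor_k(A_1,\dots,A_s))\le\tau-n
\]
in each of the following cases.
\begin{itemize}
\item[(a)] $\dim\Tor_1(A_1,\dots,A_s)\le1$, and each $J_i$ annihilates one of $A_1,\dots,A_s$.
\item[(b)] $k=0$, $\dim\Tor_1(A_1,\dots,A_s)\le j+1$, and each $J_i$ annihilates $A_1\otimes\dots\otimes A_s$.
\end{itemize}
\end{theorem}

Theorem \ref{main} is the case $s=r$ of (a). When $s=1$ the module $\Tor_1$ is zero, so there is no restriction on dimension. This is the case we use for convexity.

Theorem \ref{general} follows from a statement that needs no hypothesis beyond $(*)$. Let $\FF_i$ be the minimal free resolution of $A_i$, and put
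\[
\FF=\FF_1\otimes\dots\otimes\FF_s,\qquad \FF'=\FF_1\otimes\dots\otimes\FF_r .
\]
For $i>s$ the complex $\FF_i$ begins with $S$, so there is a natural inclusion $\iota:\FF\to\FF'$.

\begin{theorem}\label{derived}
If $(*)$ holds, then the map $\HH^{n-N}_\mm(\FF)\to\HH^{n-N}_\mm(\FF')$ induced by $\iota$ is zero in all degrees greater than $\tau-n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Write $T_b=\Tor_b(A_1,\dots,A_s)$. Over a regular local ring containing a field, the vanishing of a multiple $\Tor_1$ implies that of all higher Tor modules. This follows from reduction to the diagonal and the rigidity of Koszul homology; see Chardin [2007, Section 1]. Hence $\dim T_b\le\dim T_1$ for $b\ge1$.

Consider the spectral sequence
\[
H^a_\mm(T_b)\ \Longrightarrow\ \HH^{a-b}_\mm(\FF).
\]
Its differential on page $h\ge2$ maps a subquotient of $H^a_\mm(T_b)$ to a subquotient of $H^{a+h}_\mm(T_{b+h-1})$.

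(a) All these targets vanish, so $H^j_\mm(T_k)$ is a subquotient of $\HH^{j-k}_\mm(\FF)=\HH^{n-N}_\mm(\FF)$. By Theorem \ref{derived} it is enough to show that $\iota$ has a left inverse up to homotopy.

Assign each index $l>s$ to one index $i\le s$ with $J_lA_i=0$. Let $\FF_i'$ be the tensor product of $\FF_i$ and the complexes $\FF_l$ assigned to $i$. Then $H_0(\FF_i')=A_i$, and the identity of $A_i$ lifts to a map $\FF_i'\to\FF_i$. Its composite with the inclusion $\FF_i\to\FF'_i$ is homotopic to the identity. The tensor product of these lifts is the required left inverse.

(b) The differentials leaving $H^j_\mm(T_0)$ vanish, so the augmentation $\FF\to T_0$ induces a surjection $\HH^j_\mm(\FF)\to H^j_\mm(T_0)$. Since $H_0(\FF')=T_0$, the augmentation factors through $\iota$. Now apply Theorem \ref{derived}.
\end{proof}

It remains to prove Theorem \ref{derived}. As in the original proof of \eqref{ehu}, we work with the dual complexes $\DD_i=\Hom(\FF_i,S)$, indexed cohomologically. Let $\DD_i^{>p_i}$ be the subcomplex formed by the terms in positions greater than $p_i$, and let
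\[
\LL_i=\DD_i/\DD_i^{>p_i}:\qquad 0\to\DD_i^0\to\dots\to\DD_i^{p_i}\to0 .
\]
We shall replace the $\DD_i$ by the $\LL_i$ one at a time. What makes this possible is the following variant of the acyclicity lemma of Peskine and Szpiro [1973].

\begin{lemma}\label{acyclic}
Let $V\subset\{1,\dots,r\}$, and suppose that $p(U)\le c(U)$ for all $U\subset V$. For each $i\in V$ let $\EE_i$ be either $\DD_i$ or $\LL_i$, and set $\EE=\bigotimes_{i\in V}\EE_i$. Then $H^m(\EE)=0$ for $m<p(V)$.
\end{lemma}

\begin{proof}
We may assume that $\EE$ is not exact. Let $m$ be least with $H^m(\EE)\ne0$, and let $\pp$ be an associated prime of this module. Then
\begin{equation}\label{nonzero}
\HH^m_{\pp}(\EE_\pp)=H^0_{\pp}(H^m(\EE)_\pp)\ne0 .
\end{equation}
Put $U=\{i\in V\mid\pp\in\Supp A_i\}$, so that $\codim\pp\ge c(U)\ge p(U)$.

For $i\in V\setminus U$ the complex $(\DD_i)_\pp$ is split exact. Hence $(\EE_i)_\pp$ is homotopy equivalent to a free module, possibly zero, placed in position $p_i$. It follows that $\EE_\pp$ is homotopy equivalent to a finite free complex concentrated in positions $\ge p(V\setminus U)$. A free $S_\pp$-module has local cohomology only in position $\codim\pp$. Thus \eqref{nonzero} forces
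\[
m\ge\codim\pp+p(V\setminus U)\ge p(V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
By local duality, the degree $e$ part of the map in question is dual to the degree $-e-n$ part of
\[
\iota^*:H^N(\DD_1\otimes\dots\otimes\DD_r)\to H^N(\DD_1\otimes\dots\otimes\DD_s).
\]
So we must show that $\iota^*$ vanishes in degrees less than $-\tau$. For $0\le i\le s$ set
\[
\CC_i=\LL_1\otimes\dots\otimes\LL_i\otimes\DD_{i+1}\otimes\dots\otimes\DD_s\otimes\LL_{s+1}\otimes\dots\otimes\LL_r .
\]
For $l>s$ the projection $\DD_l\to\DD_l^0=S$ factors through $\LL_l$. Therefore $\iota^*$ factors through $H^N(\CC_0)$.

For $1\le i\le s$ the kernel of the surjection $\CC_{i-1}\to\CC_i$ is $\DD_i^{>p_i}\otimes\EE$, where $\EE$ is the product of the other $r-1$ factors. No subset of $V=\{1,\dots,r\}\setminus\{i\}$ contains $\{1,\dots,s\}$. Thus Lemma \ref{acyclic} applies, and $H^m(\EE)=0$ for $m<N-p_i$. The kernel has a finite filtration whose quotients are the complexes $\DD_i^q\otimes\EE[-q]$ with $q>p_i$, and
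\[
H^N(\DD_i^q\otimes\EE[-q])=\DD_i^q\otimes H^{N-q}(\EE)=0 .
\]
Hence $H^N(\CC_{i-1})\to H^N(\CC_i)$ is injective.

We conclude that $H^N(\CC_0)$ embeds in $H^N(\CC_s)$. The complex $\CC_s=\LL_1\otimes\dots\otimes\LL_r$ ends in position $N$, so $H^N(\CC_s)$ is a quotient of $\DD_1^{p_1}\otimes\dots\otimes\DD_r^{p_r}$. This free module is zero in degrees less than $-\tau$.
\end{proof}

\section{Regularity of tensor products and sums}

For modules of finite length the codimension conditions take a simple form.

\begin{corollary}\label{finite}
Suppose that $A_1,\dots,A_r$ have finite length. If $p_1+\dots+p_r=n+k$ and $p_i\ge k\ge0$ for every $i$, then
\[
\reg\Tor_k(A_1,\dots,A_r)\le t_{p_1}(A_1)+\dots+t_{p_r}(A_r)-n .
\]
\end{corollary}

\begin{proof}
Every nonempty proper subset $U$ has $p(U)\le n=c(U)$. Apply Theorem \ref{main} with $j=0$.
\end{proof}

A module generated in degree $d$ is \emph{linear for $p$ steps} if its minimal $i$-th syzygies have degree $d+i$ for all $i\le p$.

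\begin{corollary}\label{linear}
Suppose that $A_i$ has finite length, is generated in degree $0$, and is linear for $p_i$ steps. If $p_1+\dots+p_r\ge n$, then $A_1\otimes\dots\otimes A_r$ is concentrated in degree $0$.
\end{corollary}

\begin{proof}
Decrease the $p_i$ until their sum is $n$, and take $k=0$ in Corollary \ref{finite}.
\end{proof}

The threshold $n$ is sharp; see Remark \ref{threshold}. Corollary \ref{linear} resembles the conjecture of Eisenbud, Huneke and Ulrich on powers of $\mm$-primary ideals, which Yang [2026b] proved in characteristic zero by means of Schur complexes. Symmetric powers of truncated resolutions are used in Yang [2026a].

The annihilator terms in Theorem \ref{general} give something new even for two modules. For cyclic modules, each term of \eqref{ehu} may be broken into pieces.

\begin{corollary}
Let $I$ and $J$ be $\mm$-primary homogeneous ideals. Let $p_1,\dots,p_a$ and $q_1,\dots,q_b$ be nonnegative integers with total sum $n+k$, and suppose that $p_1,q_1\ge k\ge 0$. Then
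\[
\reg\Tor_k(S/I,S/J)\le\sum_{i=1}^at_{p_i}(S/I)+\sum_{i=1}^bt_{q_i}(S/J)-n .
\]
\end{corollary}

\begin{proof}
Use Theorem \ref{general}(a) with $s=2$. Give the first two modules $S/I$ and $S/J$ the indices $p_1$ and $q_1$, and take further copies of $S/I$ and $S/J$ for the other indices. A subset that omits one of the first two modules has index sum at most $n$, so $(*)$ holds.
\end{proof}

Here is a geometric consequence. For two schemes it is due to Eisenbud, Huneke and Ulrich [2006, Corollary 3.5].

\begin{corollary}
Let $X_1,\dots,X_r\subset\PP^{n-1}$ be schemes with finite intersection, defined by homogeneous ideals $I_1,\dots,I_r\subset\mm$. Let $p_i\ge0$ be integers with sum $n$ such that $p(U)\le\codim\bigcap_{i\in U}X_i$ for every nonempty proper subset $U$. Then every form of degree greater than $\sum_it_{p_i}(S/I_i)-n$ that vanishes on the scheme $X_1\cap\dots\cap X_r$ lies in $I_1+\dots+I_r$.
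\end{corollary}

\begin{proof}
The modules $\Tor_k(S/I_1,\dots,S/I_r)$ are annihilated by $I_1+\dots+I_r$, so they have dimension at most $1$. Take $j=k=0$ in Theorem \ref{main}.
\end{proof}

\section{Necessity of the codimension conditions}

To prove Theorem \ref{range} we need modules of finite length that behave, in a long range of degrees, like a linear space of codimension $p$. We obtain them by pushing forward from a product of projective spaces, a method taken from Eisenbud and Schreyer [2009].

For $0\le p<n$, multiplication of binary forms of degrees $p$ and $n-1-p$ defines a finite flat map
\[
\pi_p:\PP^p\times\PP^{n-1-p}\to\PP^{n-1}
\]
with $\pi_p^*\OO(1)=\OO(1,1)$. Let $\mathcal E(p,l)$ be the vector bundle $\pi_{p*}\OO(-l,0)$.

\begin{lemma}\label{approx}
Let $0\le p<n$ and $l\gg0$. There is a nonzero module $A(p,l)$ of finite length with a graded free resolution having the following properties.
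\begin{itemize}
\item[(a)] The $i$-th term is generated in degree $i$ for $i\le p$, and in degrees $\ge l$ for $i>p$.
\item[(b)] If $\CC(p,l)$ is the subcomplex formed by the terms with $i\le p$, then the associated complex of sheaves on $\PP^{n-1}$ has homology only in position $p$, where it is $\mathcal E(p,l)$.
\end{itemize}
In particular $t_p(A(p,l))=p$ and $t_{p+1}(A(p,l))\ge l$.
\end{lemma}

\begin{proof}
For $p=0$ take $S/\mm^l$. Suppose $p\ge1$ and put $Y=\PP^p$. Multiplication by a nonzero binary form is injective, so the bilinear forms defining $\pi_p$ give a surjection $S_1\otimes_K\OO_Y\to\OO_Y(1)^{n-p}$. Its kernel $\mathcal K$ is a bundle of rank $p$. The Koszul complex with terms $\bigwedge^i\mathcal K\otimes_KS(-i)$ resolves the sheaf of graded $S$-modules $\mathcal A=\Sym(\OO_Y(1)^{n-p})$.

For $l\gg0$ the bundles $(\bigwedge^i\mathcal K)(-l)$ have cohomology only in position $p$. We obtain a linear complex $\CC=\CC(p,l)$ with terms
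\[
H^p\bigl(Y,(\textstyle\bigwedge^i\mathcal K)(-l)\bigr)\otimes_KS(-i)\qquad(0\le i\le p),
\]
and $H_i(\CC)=H^{p-i}(Y,\mathcal A\otimes\OO_Y(-l))$.

The degree $e$ part of $\mathcal A$ is a sum of copies of $\OO_Y(e)$. Hence $A(p,l):=H_0(\CC)$ is nonzero of finite length, and $H_i(\CC)=0$ for $0<i<p$. Moreover
\[
H_p(\CC)=\bigoplus_{e\ge0}H^0(\PP^p\times\PP^{n-1-p},\OO(e-l,e)).
\]
This module is zero in degrees less than $l$, and its sheaf is $\mathcal E(p,l)$. Splicing $\CC$ with the minimal resolution of $H_p(\CC)$ proves (a) and (b). The last assertion follows because a nonzero module of finite length has projective dimension $n\ge p+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
All the Tor modules have finite length, so the conditions are sufficient by Theorem \ref{main}. For the converse, let $U$ be a nonempty proper subset with $p(U)>\codim\bigcap_{i\in U}X_i$, and let $W$ be its complement. Note that the hypotheses force $n\ge2$.

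\smallskip
\emph{Case 1: $p(U)>n$.} Choose $i\in W$; then $p_i<k$. Take $A_i=A(p_i,l)$, and let all the other modules be $K$. Then $\Tor_k(A_1,\dots,A_r)$ has the direct summand
\[
\Tor_{p_i+1}(A_i,K)\otimes_K\textstyle\bigwedge^{k-p_i-1}\bigl(K(-1)^{n(r-2)}\bigr).
\]
The exterior power is nonzero, since $0<k-p_i=\sum_{h\ne i}p_h-n\le n(r-2)$. Thus the regularity is at least $l$, while $t_{p_h}(A_h)=p_h$ for every $h$.

\smallskip
\emph{Case 2: $p(U)\le n$.} Put $g=n-p(U)$, so that $p(W)=g+k$. The set $\bigcap_{i\in U}X_i$ has dimension at least $g\ge0$. Choose in it an integral closed subscheme $X$ of dimension $g$, with homogeneous ideal $\pp$, and take
\[
A_i=S/\pp\oplus K\quad(i\in U),\qquad A_i=A(p_i,l)\quad(i\in W).
\]
The numbers $t_{p_i}(A_i)$ are finite and independent of $l$. Let $\GG$ be the tensor product of $|U|$ copies of the minimal resolution of $S/\pp$, and let
\[
\CC=\GG\otimes\bigotimes_{i\in W}\CC(p_i,l),\qquad \mathcal E=\bigotimes_{i\in W}\mathcal E(p_i,l).
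\]
The degrees of the generators of $\CC$ have an upper bound independent of $l$. Fix any integer $e$ beyond this bound. For $l>e$, Lemma \ref{approx}(a) shows that $H_k(\CC)_e$ is a direct summand of $\Tor_k(A_1,\dots,A_r)_e$. It therefore suffices to prove that $H_k(\CC)_e\ne0$ for $l\gg0$.

By the choice of $e$, the terms of $\widetilde\CC(e)$ have no higher cohomology. Using Lemma \ref{approx}(b) we get
\[
H_k(\CC)_e=\HH^{-k}(\PP^{n-1},\widetilde\CC(e))
=\HH^{g}(\PP^{n-1},\widetilde\GG\otimes\mathcal E(e))
=H^g(X,\mathcal E(e)|_X).
\]
The last equality holds because the homology sheaves of $\widetilde\GG$ are supported on $X$, and the zeroth one is $\OO_X$.

Let $Z$ be the fiber product over $\PP^{n-1}$ of $X$ and the maps $\pi_{p_i}$ for $i\in W$. It is finite over $X$, so $\dim Z\le g$. It has a natural map $\varphi$ to $Y=\prod_{i\in W}\PP^{p_i}$. Write $\OO_Z(1)$ for the pullback of $\OO_X(1)$. Since the maps $\pi_{p_i}$ are affine,
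\begin{equation}\label{top}
H^g(X,\mathcal E(e)|_X)=H^g\bigl(Z,\OO_Z(e)\otimes\varphi^*\OO_Y(-l,\dots,-l)\bigr).
\end{equation}

We claim that $\dim\varphi(Z)=g$. This may be checked over the algebraic closure of $K$. Choose integers $0\le g_i\le p_i$ for $i\in W$ with sum $g$, and general linear subspaces $Y_i\subset\PP^{p_i}$ of codimension $g_i$. The varieties $\pi_{p_i}(Y_i\times\PP^{n-1-p_i})$ have codimensions $g_i$ in $\PP^{n-1}$, so they have a common point on $X$. Hence $\varphi(Z)$ meets $\prod Y_i$. A closed set of dimension less than $g$ would miss a general such product, and the claim follows.

Thus some reduced irreducible component $Z'$ of $Z$ has dimension $g$ and is generically finite over its image in $Y$. The group \eqref{top} maps onto the corresponding group for $Z'$. If $\omega$ is the dualizing sheaf of $Z'$, the latter group is dual to
\[
H^0\bigl(Y,\varphi_*(\omega(-e))\otimes\OO_Y(l,\dots,l)\bigr).
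\]
The sheaf $\omega$ has generic rank one and $\varphi|_{Z'}$ is generically finite, so $\varphi_*(\omega(-e))\ne0$. This space of sections is therefore nonzero for $l\gg0$.
\end{proof}

\begin{remark}\label{threshold}
In Case 2 take $U=\{r\}$, $X_r=\PP^{n-1}$, $p_r=1$ and $k=0$, with the other $X_i$ empty. Then $A_r=S\oplus K$. We see that if the numbers of linear steps in Corollary \ref{linear} add up to only $n-1$, the regularity of the tensor product is unbounded.
\end{remark}

\section{Convexity in arbitrary dimension}

We first record the case $s=1$ of Theorem \ref{general}. It extends Corollary 4.2 of Eisenbud, Huneke and Ulrich [2006], which has two summands and assumes, among other things, that $\dim A-\depth A\le1$.

\begin{corollary}\label{ann}
Let $J$ be a homogeneous ideal annihilating $A$. Let $p_1,\dots,p_r\ge0$ be integers with sum $N\le n$ such that $N-p_1\le\codim J$. Then
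\[
\reg H^{n-N}_\mm(A)+n\le t_{p_1}(A)+t_{p_2}(S/J)+\dots+t_{p_r}(S/J).
\]
If $N=\pd A$, the left hand side equals $t_N(A)$.
\end{corollary}

\begin{proof}
For $s=1$ and $A_2=\dots=A_r=S/J$, condition $(*)$ says exactly that $N-p_1\le\codim J$. If $N=\pd A$, then the dual basis of the last module in the minimal resolution of $A$ minimally generates $\Ext^N(A,S)$. This module therefore has initial degree $-t_N(A)$, and local duality gives the last assertion.
\end{proof}

The counterexamples are supported on a linear space. The idea of placing a prescribed module inside a thickened linear space is that of Ullery [2014]. Here we also truncate in the directions along the linear space. This makes room for a module with many more generators than the rank of the layer that carries it.

\begin{proposition}\label{construction}
Let $p,c,a\ge1$, $h\ge2$ and $L\ge0$ be integers such that
\[
\binom{L+p}{p}\le\binom{a+c-1}{c-1}.
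\]
Set $N=p+c+1$, $b=p(h-1)$ and $D=h(L+1)-1$. In a polynomial ring $S$ in $N$ variables over any field there is a homogeneous ideal $I$ of codimension $c$ with
\[
t_i(S/I)\le a+b+i\quad(i\le p),\qquad t_N(S/I)=a+b+D+N .
\]
\end{proposition}

\begin{proof}
Let $T=K[x_0,\dots,x_p]$, with homogeneous maximal ideal $\nn$. Let $S=T[y_1,\dots,y_c]$ and $\qq=(y_1,\dots,y_c)$. We regard $T$-modules as $S$-modules annihilated by $\qq$.

The graded dual of $T$ has a basis of inverse monomials $x^{-\alpha}$, with $x^\beta\cdot x^{-\alpha}=x^{-(\alpha-\beta)}$ if $\beta\le\alpha$ and $0$ otherwise. Let $E$ be the submodule spanned by those with $|\alpha|\le D$, graded so that $x^{-\alpha}$ has degree $D-|\alpha|$. It is generated in degree $0$ and has its socle in degree $D$. Up to a twist, its resolution over $T$ is dual to that of $T/\nn^{D+1}$, so its shifts are $0,1,\dots,p,D+p+1$. Tensoring with the Koszul complex on the $y_i$ shows that, over $S$, we have $t_i(E)=i$ for $i\le p$.

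For nonnegative integers $k_1,\dots,k_p$ with sum at most $L$, consider the vector
\[
\gamma=\bigl(D-h\textstyle\sum_i k_i,\ hk_1+h-1,\ \dots,\ hk_p+h-1\bigr).
\]
There are $\binom{L+p}{p}$ such vectors, and each has $|\gamma|=D+b$. Every exponent $\alpha$ with $|\alpha|=D$ satisfies $\alpha\le\gamma$ for one of them: take $k_i=\lfloor\alpha_i/h\rfloor$. By hypothesis we can assign a vector $\gamma(\mu)$ to each monomial $\mu$ of degree $a$ in the $y_i$ so that all these vectors occur.

Put $I'=\qq^{a+1}+\nn^b\qq^a$. Then $I'/\qq^{a+1}=\bigoplus_\mu\nn^b\mu$, and the rule
\[
u\mu\longmapsto u\cdot x^{-\gamma(\mu)}\qquad(u\in\nn^b)
\]
defines a homogeneous $S$-linear map $I'\to E(-a-b)$. Its image contains every $x^{-\alpha}$ with $|\alpha|=D$, so it is surjective. Let $I$ be its kernel. Since $\qq^{a+1}\subset I\subset\qq$, the codimension of $I$ is $c$. We have an exact sequence
\[
0\to E(-a-b)\to S/I\to S/I'\to0 .
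\]

The module $\qq^a/I'$ has finite length and top degree $a+b-1$, and $\reg S/\qq^a=a-1$. Hence $\reg S/I'\le a+b-1$. The exact sequence now gives $t_i(S/I)\le a+b+i$ for $i\le p$. It also shows that $\reg S/I\le a+b+D$, and that $S/I$ has a socle element of degree $a+b+D$. This determines $t_N(S/I)$.
\end{proof}

\begin{example}\label{six}
Take $p=3$, $c=2$, $a=19$, $h=18$ and $L=3$. Both binomial coefficients equal $20$, and $b=51$, $D=71$. We obtain an ideal of dimension $4$ in six variables with
\[
t_6(S/I)=147>73+73\ge t_3(S/I)+t_3(S/I).
\]
\end{example}

\begin{example}\label{family}
Fix $p\ge1$ and $c\ge2$. For large $d$ take $a=h=\lfloor d/(p+1)\rfloor$, and let $L$ be as large as Proposition \ref{construction} allows. Then $t_i(S/I)\le(p+1)h\le d$ for $i\le p$. By the maximality of $L$,
\[
(L+2)^p\ge\binom{L+1+p}{p}>\binom{h+c-1}{c-1}\ge\frac{h^{c-1}}{(c-1)!}.
\]
Therefore
\[
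t_N(S/I)\ge h(L+1)\ge C_1\,d^{1+(c-1)/p}=C_1\,d^{(N-2)/p}
\]
for a constant $C_1>0$ depending only on $N$. The exponent is greater than $1$. Adjoining variables gives examples with the same codimension and Betti numbers for every $n\ge N$.
\end{example}

\begin{proof}[Proof of Theorem \ref{convex}]
Suppose first that $c\ge2$. If $N-p_1\le c$, apply Corollary \ref{ann} with $A=S/I$ and $J=I$. If $N-p_1>c$, then every $p_i$ is at most $p:=N-c-1$. The ideals of Example \ref{family} have $\sum t_{p_i}(S/I)\le rd$, so they violate the inequality for large $d$.

Now let $c=1$. Principal ideals have $N=1$, and there is nothing to prove for them. Any other ideal of codimension $1$ has the form $fI'$, with $I'$ a proper ideal of codimension at least $2$. We have $t_i(S/fI')=t_i(S/I')+\deg f$ for $i\ge1$. If $N-p_1\le2$, the inequality holds for $I'$, and hence for $fI'$. If $N-p_1>2$, the examples of codimension $2$, multiplied by a linear form, violate it for large $d$.
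\end{proof}

There is a similar threshold for ideals with partially linear resolution.

\begin{corollary}\label{steps}
Let $I$ be generated in degree $d\ge1$ and linear for $p-1$ steps, where $p\ge1$. If $\dim S/I-\depth S/I\le p$, then
\[
\reg S/I\le\left\lceil\frac{\pd S/I}{p}\right\rceil(d-1).
\]
For ideals of any fixed codimension $c\ge2$ with $\dim S/I-\depth S/I=p+1$, there is no bound that is linear in $d$.
\end{corollary}

\begin{proof}
Let $1\le N\le\pd S/I$. Write $N$ as a sum of $\lceil N/p\rceil$ positive integers $p_i\le p$, with $p_1=\min\{p,N\}$. The hypothesis says $\pd S/I-\codim I\le p$, so $N-p_1\le\codim I$. Since $t_{p_i}(S/I)\le d-1+p_i$, Corollary \ref{ann} gives
\[
\reg H^{n-N}_\mm(S/I)+n-N\le\lceil N/p\rceil(d-1).
\]
Taking the maximum over $N$ proves the bound.

For the last statement, replace the ideal $I$ of Example \ref{family} by $I\cap\mm^{a+b+1}$. The quotient of the two ideals has finite length and lives in degrees at most $a+b$. So the new ideal is generated in degree $a+b+1$ and is linear for $p-1$ steps, and its quotient ring still has a socle element of degree $a+b+D$.
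\end{proof}

Regularity bounds for $\mm$-primary ideals with partially linear resolution have been given by Dao and Eisenbud [2022], in the monomial case, and by Yang [2026a]. The point of Corollary \ref{steps} is the threshold in positive dimension.

\section{Growth beyond the convex range}

We now show that the ideals of Example \ref{family} are extremal up to a constant factor.

\begin{proof}[Proof of Theorem \ref{order}]
The lower bound is Example \ref{family}. For the upper bound we may assume that $K$ is infinite. After factoring out a maximal regular sequence of linear forms on $R=S/I$, we may also assume that $n=N$. Then $\dim R=m:=p+1$. Choose a subring $T\subset S$, generated by $m$ linear forms, over which $R$ is finite. Let $\overline S=S\otimes_TK$, a polynomial ring in $c$ variables.

\smallskip
\emph{Step 1: the resolution over $T$.} The $\overline S$-modules $B_i=\Tor_i^T(R,K)=\Tor_i^S(R,\overline S)$ are annihilated by $I\overline S$. This ideal has finite colength and is generated in degrees at most $d$, so it contains all forms of degree $cd$. Hence $\reg B_i\le t_0(B_i)+cd$. The spectral sequence $\Tor^{\overline S}_h(B_i,K)\Rightarrow\Tor^S_{h+i}(R,K)$ gives
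\[
t_0(B_i)\le\max\bigl\{t_i(R),\ c+\max_{i'<i}\reg B_{i'}\bigr\}.
\]
By induction on $i\le p$ we find an integer $C\ge1$, depending only on $N$, such that $\reg B_p\le e:=Cd$.

Let $G_\bullet$ be the minimal $T$-free resolution of $R$. Put $H=H^0_\mm(R)=I^{\rm sat}/I$ and $H^\vee=\Hom_K(H,K)$. By local duality over $T$, the module $H^\vee$ is the cokernel of a map
\[
\Hom_T(G_p,T(-m))\to\Phi:=\Hom_T(G_m,T(-m)).
\]
The source is zero in degrees $\le-e$. Thus $H^\vee$ agrees with the free $T$-module $\Phi$ in those degrees.

\smallskip
\emph{Step 2: a cyclic submodule of $H^\vee$ is large.} Let $D=\reg H=t_N(R)-N$. We may assume $D\ge e+d$. Choose $0\ne\xi\in H^\vee$ of degree $-D$. Let $f$ be a nonzero form of least degree with $f\xi=0$, and put $\delta=\deg f$. Since $I\xi=0$, we have $1\le\delta\le d$.

The space $S_{\delta-1}\xi$ has dimension $\dim_KS_{\delta-1}$ and lies in degree $-D+\delta-1\le-e$. We may therefore regard it as a subspace of $\Phi$. Let $\Psi\subset\Phi$ be the $T$-submodule it generates, and let $\rho$ be the rank of $\Psi$. A suitable coordinate projection embeds $\Psi$ in a free summand of $\Phi$ of rank $\rho$. Since $\Phi$ is generated in degrees $\ge-D$,
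\[
\rho\ge\frac{\dim_KS_{\delta-1}}{\dim_KT_{\delta-1}}\ge\frac{\delta-1+m}{m}\ge\frac\delta m .
\]
The middle inequality holds because $S$ has at least $m+1$ variables. Now $\Psi$ contains a free module of rank $\rho$ generated in degree $-D+\delta-1$, and $\Psi_{-e}\subset(S\xi)_{-e}$. Consequently
\begin{equation}\label{below}
\dim_K(S\xi)_{-e}\ge\frac\delta m\binom{D-e-d+p}{p}.
\end{equation}

\smallskip
\emph{Step 3: the same submodule is small.} Since $f$ annihilates $S\xi$, the dual of $S\xi$ is a quotient of $H/fH$, and hence of $I^{\rm sat}/fI^{\rm sat}$. Let $\eta$ be the Hilbert function of $I^{\rm sat}$. Then $\dim_K(S\xi)_{-e}\le\eta(e)-\eta(e-\delta)$.

A general linear form $\ell$ is a nonzerodivisor on $S/I^{\rm sat}$, so $I^{\rm sat}/\ell I^{\rm sat}$ embeds in $S/(\ell)$. Thus $\eta(i)-\eta(i-1)\le\binom{e+N-2}{N-2}$ for $i\le e$, and
\begin{equation}\label{above}
\dim_K(S\xi)_{-e}\le\delta\binom{e+N-2}{N-2}.
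\end{equation}

The factor $\delta$ cancels when we compare \eqref{below} with \eqref{above}, leaving
\[
\frac{(D-e-d)^p}{p!}\le m\binom{e+N-2}{N-2}.
\]
Since $e=Cd$ and $N-2\ge p$, this gives $t_N(R)=D+N\le C_2\,d^{(N-2)/p}$, with $C_2$ depending only on $N$.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

M.~Chardin: On the behavior of Castelnuovo-Mumford regularity with respect to some functors. arXiv:0706.2731 (2007).

H.~Dao and D.~Eisenbud: Linearity of free resolutions of monomial ideals. Res. Math. Sci. 9 (2022).

D.~Eisenbud, C.~Huneke and B.~Ulrich: The regularity of Tor and graded Betti numbers. Amer. J. Math. 128 (2006) 573--605. Statements are numbered here as in the May 2004 version, arXiv:math/0405373.

D.~Eisenbud and F.-O.~Schreyer: Betti numbers of graded modules and cohomology of vector bundles. J. Amer. Math. Soc. 22 (2009) 859--888.

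J.~Herzog and H.~Srinivasan: On the subadditivity problem for maximal shifts in free resolutions. In \emph{Commutative Algebra and Noncommutative Algebraic Geometry}, Vol.~II, MSRI Publ. 68, Cambridge University Press, 2015.

J.~McCullough: A polynomial bound on the regularity of an ideal in terms of half of the syzygies. Math. Res. Lett. 19 (2012) 555--565.

J.~McCullough: On the maximal graded shifts of ideals and modules. arXiv:1801.08194 (2018).

C.~Peskine and L.~Szpiro: Dimension projective finie et cohomologie locale. Publ. Math. IH\'ES 42 (1973) 47--119.

B.~Ullery: Designer ideals with high regularity. Math. Res. Lett. 21 (2014) 1215--1225.

F.~Yang: Higher syzygy bundles and the Eisenbud-Huneke-Ulrich conjecture. arXiv:2606.14596 (2026a).

F.~Yang: A proof of the Eisenbud-Huneke-Ulrich conjecture. arXiv:2609.25385 (2026b).

\endgroup
\end{document}
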